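\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\unp}{\textsf{unp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Xenology with Errors: A Robust Characterization of Symbolic
Ultrametrics and Tree-representable 2-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthology, paralogy and xenology relations on a set of genes can be explained
by an event-labeled tree precisely if they form a symbolic ultrametric. This
characterization, due to Hellmuth, Stadler and Wieseke, is a local condition,
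and it does not say how far data that violate it are from a tree. We prove a
quantitative version. If a 2-structure contains at most $\nu$ disjoint
conflicts, each on at most 15 vertices, then it becomes tree-representable
after relabeling $O(\nu\log(2\nu))$ pairs, whatever the number of vertices and
labels. Conflicts on at most four vertices admit no such bound. As a
consequence, editing to a symbolic ultrametric, a di-cograph or a cograph has
a polynomial-time $O(\log\OPT)$-approximation. We also show that, if more than
$\eps n^2$ pairs must be relabeled, then the axioms of a symbolic ultrametric
already fail on a random set of $O(\eps^{-1}\log^2(2/\eps))$ vertices. This is
optimal up to the logarithmic factor.
\end{abstract}

\section{Introduction}

Two homologous genes are classified by the event at their last common ancestor:
a speciation, a duplication or a horizontal transfer. The resulting relations
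can be estimated from sequences without building a gene tree, and they carry
phylogenetic information \cite{PNAS}. It is therefore important to know which
systems of relations come from a tree. For symmetric relations the answer is
given by symbolic ultrametrics \cite{BD} and cographs \cite{H13}. Hellmuth,
Stadler and Wieseke \cite{HSW} settled the non-symmetric case, which includes
the direction of a transfer. Building on \cite{EHPR}, they proved that a
2-structure is \emph{uniformly non-prime} (\unp), and hence
tree-representable, if and only if each monochromatic subgraph is a di-cograph
and a triangle condition holds.

Estimated relations contain errors and will rarely pass this test. The relevant
quantity is then the number $\dist(g)$ of pairs that must be relabeled to make
the 2-structure $g$ \unp. Computing such distances is NP-hard \cite{HSW}, and
the characterization only decides whether $\dist(g)=0$. We show here that local
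obstructions determine $\dist(g)$ up to a logarithmic factor:
\[
  \nu\;\le\;\dist(g)\;\le\;8400\,\nu\ln(20\nu),
\]
where $\nu\ge1$ is the largest number of disjoint conflicts on at most 15
vertices, and $\dist(g)=0$ if there is no such conflict. We also determine, up
to logarithmic factors, how many random vertices are needed to detect that
$\dist(g)>\eps n^2$.

To our knowledge both results are new even for graphs. Cograph editing has a
polynomial kernel \cite{GPP}, and there are exact algorithms and heuristics
\cite{FHSW}. The approximation ratios known to us, however, are linear in the
maximum degree \cite{NSS} or in the number of vertices \cite{DLE}. For the
related deletion problem, even a ratio polynomial in the optimum was posed as a
question in \cite{BCKP}. Alon and Fox \cite{AF} proved that a graph which is
$\eps$-far from a cograph has at least $(\eps/100)^{16}n^4$ induced paths on
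four vertices. We lower the exponent from $16$ to $4+o(1)$. Gishboliner
\cite{Gis} obtained a polynomial removal lemma for rainbow triangles. For
real-valued ultrametrics, a constant-factor approximation \cite{CFLM} and
testers with about $\eps^{-2}$ queries \cite{BKW,TT} are known. In that setting
the order of the labels prescribes the order of the vertices along the tree,
which is not so for symbolic labels.

Several ingredients are borrowed. Disjoint obstructions are a standard lower
bound in correlation clustering \cite{BBC,ACN}. The scheme of erasing a maximal
packing and then completing the remaining data was isolated by Tan and Teske
\cite{TT}, who carry it out with linear bounds for ultrametrics and tree
pseudometrics. Partially specified cographs and di-cographs are studied in
\cite{GKS,NEMWH}, and informative triples in \cite{H13,Geiss}. Merging vertices
with similar neighborhoods underlies both module merging \cite{FHSW} and
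twin-width \cite{BKTW}. Lemma~\ref{lem:expander} adapts a decomposition from
\cite{AF}. The main new step is Proposition~\ref{prop:twins}, which finds
near-twins in every locally consistent partial 2-structure.

Section~\ref{sec:prelim} fixes the notation and recalls the exact
characterization. Section~\ref{sec:char} develops the robust one, which is
collected in Theorem~\ref{thm:main}. Section~\ref{sec:alg} derives the
approximation algorithm (Theorem~\ref{thm:alg}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

All sets are finite. A \emph{pair} $xy$ is a set of two distinct vertices, and
$X-x$ stands for $X\sm\{x\}$. For a weight function $w$ we put
$w(X)=\sum_{x\in X}w(x)$.

We identify a rooted \emph{binary tree} on the leaf set $W$ with its system of
\emph{clusters}, the leaf sets of its subtrees. Any two clusters are nested or
disjoint, and every cluster with more than one element is the disjoint union of
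its two \emph{children}. The least cluster containing $x$ and $y$ is written
$[x,y]$. Of any three leaves, exactly one lies outside the least cluster
containing the other two. We call it their \emph{outgroup}.

\subsection{2-Structures and Symbolic Ultrametrics}

A \emph{2-structure} $g=(V,\Upsilon,\vp)$ assigns a label $\vp(x,y)\in\Upsilon$
to every ordered pair of distinct vertices. Throughout, $n=|V|$. The
\emph{color} of $(x,y)$ is
\[ c(x,y)=(\vp(x,y),\vp(y,x)). \]
If $c(x,y)=\alpha$, then $c(y,x)$ is the reversed color $\bar\alpha$. The
substructure induced by $X$ is $g[X]$. A set $M$ is a \emph{module} if
$c(z,x)=c(z,y)$ for all $x,y\in M$ and $z\notin M$. We call $g$ \emph{prime} if
it has no module $M$ with $1<|M|<n$, and \unp\ if it has no prime substructure
on three or more vertices.

The map $\vp$ is a \emph{symbolic ultrametric} if
\begin{itemize}
\item[(U1)] for every $i\in\Upsilon$, the arcs with label $i$ form a
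di-cograph, and
\item[(U2)] the three pairs in any three vertices give at most two different
sets $\{\vp(x,y),\vp(y,x)\}$.
\end{itemize}
A \emph{violating set} is a set of three or four vertices on which (U1) or (U2)
fails. We use the following parts of the known characterization.

\begin{theorem}[\cite{HSW,EHPR}]\label{thm:old}
For a 2-structure $g=(V,\Upsilon,\vp)$ the following are equivalent.
\begin{enumerate}
\item $g$ is \unp.
\item $\vp$ is a symbolic ultrametric.
\item $g$ has no violating set.
\item There is an ordered rooted tree with leaf set $V$ and a color on each
inner vertex, such that $c(x,y)$ is the color of the last common ancestor of
$x$ and $y$ whenever $x$ is left of $y$.
\end{enumerate}
\end{theorem}

Graphs and di-graphs are 2-structures with $\Upsilon=\{0,1\}$. They are \unp\
exactly if they are cographs and di-cographs, respectively. The violating sets
of a graph are its induced paths $P_4$ on four vertices.

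Two 2-structures \emph{agree} on a pair $xy$ if they give $(x,y)$ the same
color. We define $\dist(g)$ as the least number of pairs on which $g$ disagrees
with a \unp\ 2-structure with the same vertex set and label set. For a graph
this is the cograph editing distance. Indeed, a non-symmetric color in
Theorem~\ref{thm:old}(4) is wrong on every pair that receives it, and can be
replaced by a symmetric one at no cost.

\subsection{Conflicts and Masks}

Let $E$ be a set of pairs in $W\subseteq V$. A binary tree on $W$ \emph{fits}
$E$ if, for each cluster with children $A$ and $B$, the color $c(a,b)$ is the
same for all $ab\in E$ with $a\in A$ and $b\in B$.

\begin{lemma}\label{lem:fit}
Some \unp\ 2-structure on $W$ agrees with $g$ on $E$ if and only if some binary
tree on $W$ fits $E$.
\end{lemma}
\begin{proof}
Given such a 2-structure, take its tree from Theorem~\ref{thm:old}(4) and
refine it to a binary tree without changing the order of the leaves. This tree
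fits $E$.

Conversely, take a tree that fits $E$. For each cluster with children $A,B$,
give all of $A\times B$ the color prescribed by $E$, or any one color if none
is prescribed. If $|X|\ge3$, the children of the least cluster containing $X$
split $X$ into two non-empty modules of the substructure on $X$. One of them
has at least two elements, so this substructure is not prime.
\end{proof}

The condition in Lemma~\ref{lem:fit} depends on $E$ only, since leaves that lie
in no pair of $E$ can be deleted from a tree or attached above its root.

\begin{definition}
A set $E$ of pairs is a \emph{conflict} if no binary tree fits it. Its
\emph{order} is the number of vertices in its pairs. The largest number of
pairwise disjoint conflicts of order at most $k$ is denoted by $\nu_k(g)$.
\end{definition}

Thus a conflict is a piece of the data that cannot be extended to a symbolic
ultrametric. Disjoint conflicts may share vertices but not pairs. Every
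correction of $g$ changes a pair in each conflict, so that
\begin{equation}\label{eq:lower}
\nu_k(g)\le\dist(g)\qquad\text{for all }k.
\end{equation}

A \emph{mask} is a set $F$ of pairs that meets every conflict of order at most
15. The pairs in $F$ are \emph{masked} and all others are \emph{visible}. A
\emph{tree for $W$} is a binary tree on $W$ that fits the visible pairs in $W$.
By the definition of a mask, there is a tree for every non-empty set of at most
15 vertices.

\section{Robust Characterization of \unp\ 2-structures}\label{sec:char}

We first show that $g$ can be corrected at a cost not much larger than the size
of any mask. The difficulty is that trees for different small sets need not be
compatible. We will use them only to find two vertices that are almost
indistinguishable, and then merge these vertices.

\subsection{Informative Triples}

In this subsection and the next we fix a mask $F$, a set $R\subseteq V$ with
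$|R|\ge2$, and positive weights $w$ on $R$. All vertices are taken from $R$.
For distinct $x,y$ put
\begin{align*}
F(x)&=\{z\in R: xz\in F\},\qquad d(x)=w(F(x)),\\
S(x,y)&=\{z\in R\sm\{x,y\}: zx \text{ and } zy \text{ are visible and }
c(z,x)\ne c(z,y)\}.
\end{align*}
In a tree for a set containing $x,y,z$ we have
\begin{equation}\label{eq:sep}
z\in S(x,y)\ \Longrightarrow\ z\in[x,y],
\end{equation}
because otherwise $z$ is the outgroup, which forces $c(z,x)=c(z,y)$.

A \emph{derivation from $x,y$} of length $j$ is a sequence $z_1,\dots,z_j$ in
which each $z_i$ lies in $S(y',y'')$ for two distinct vertices
$y',y''\in\{x,y,z_1,\dots,z_{i-1}\}$. Repetitions are allowed. By
\eqref{eq:sep} and induction, all its terms lie in $[x,y]$ in every tree for a
set containing $x$, $y$ and the derivation.

\begin{definition}
A triple $t=(p;u,v)$ of distinct vertices is \emph{informative} if
$u\in S(p,v)$ and $v\in S(p,u)$. In this case we put
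\begin{align*}
U(t)&=\{z: (p;z,u)\text{ or }(p;z,v)\text{ is informative}\},\\
Z(t)&=U(t)\cup F(p)\cup F(u)\cup F(v).
\end{align*}
In a tree for a set containing $p,u,v$, we let $C(t)$ be the largest cluster
that contains $u$ but not $p$.
\end{definition}

The three pairs of an informative triple are visible, and
\begin{equation}\label{eq:U}
\{u,v\}\subseteq U(t)\subseteq S(p,u)\cup S(p,v).
\end{equation}

\begin{lemma}\label{lem:triple}
Let $t=(p;u,v)$ be informative. In every tree for a set $W\supseteq\{p,u,v\}$
we have $U(t)\cap W\subseteq C(t)$ and $[u,v]\subseteq Z(t)$.
\end{lemma}
\begin{proof}
By \eqref{eq:sep}, neither $u$ nor $v$ is the outgroup of $p,u,v$. Hence
$p\notin[u,v]$, and $C(t)$ is also the largest cluster that contains $v$ but
not $p$. For $z\in U(t)\cap W$ the same argument gives $p\notin[z,u]$ or
$p\notin[z,v]$. In both cases $z\in C(t)$.

Now let $z\in[u,v]\sm\{u,v\}$, and suppose that $zp$, $zu$ and $zv$ are
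visible. By symmetry we may assume that $z$ and $u$ lie in the same child of
$[u,v]$. Then $c(z,v)=c(u,v)$ and $c(z,p)=c(u,p)$. Thus $(p;z,v)$ has the same
colors as $(p;u,v)$, and $z\in U(t)$.
\end{proof}

\subsection{Near-Twins}

Two distinct vertices $x,y$ are \emph{near-twins} if
\[ w(S(x,y))\le 19\,(d(x)+d(y)). \]
If there are no near-twins, then every set $S(x,y)$ is non-empty, and its
weight exceeds $19\,d(x)$. The next lemma deals with linearly ordered parts of
$g$, which contain no informative triple.

\begin{lemma}\label{lem:find}
Suppose that there are no near-twins, and let $ab$ be visible. Then there are
vertices $b=b_0,b_1,\dots,b_r$ with $1\le r\le4$ and $b_i\in S(a,b_{i-1})$,
such that $(a;b_{r-1},b_r)$ or $(b_{r-1};a,b_r)$ is informative.
\end{lemma}
\begin{proof}
Call a vertex $y$ with $ay$ visible \emph{linear} if there is no $x\in S(a,y)$
for which $(a;y,x)$ or $(y;a,x)$ is informative. If $y$ is linear and
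$x\in S(a,y)$, then $y\notin S(a,x)$ and $a\notin S(y,x)$. This means that
\begin{equation}\label{eq:lin}
c(a,x)=c(x,y)=c(a,y).
\end{equation}
Since $c(x,a)\ne c(x,y)$, this color differs from its reverse.

Call $y$ \emph{strongly linear} if $y$ and all members of $S(a,y)$ are linear.
From a vertex that is not strongly linear, the required sequence can be
completed in at most two steps. We may thus assume that $b$ is strongly linear,
and it suffices to reach a vertex that is not in at most two steps. Put
$\alpha=c(a,b)$, so that $\alpha\ne\bar\alpha$. Let $Y$ be the set of all $y$
with $ay$ visible and $c(a,y)=\alpha$, and write $s(y)=w(S(a,y))>0$.

\smallskip\noindent\emph{Claim. If $y\in Y$ is strongly linear, then
$s(x)<\frac{21}{38}s(y)$ for some $x\in Y$.}

Put $P=S(a,y)$. By \eqref{eq:lin}, $P\subseteq Y$. Let $x\in P$ and
$z\in S(a,x)$. Again by \eqref{eq:lin},
\[ c(a,z)=c(z,x)=c(x,y)=\alpha . \]
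In particular $z\ne y$ and $x\in S(z,y)$. Suppose that $zy$ is visible. In a
tree for $\{x,y,z\}$ the outgroup is $y$ or $z$, and either possibility gives
$c(z,y)=\alpha$. As $c(z,a)=\bar\alpha$, we obtain $z\in P$. Hence
$S(a,x)\subseteq P\cup F(y)$.

Since $x$ is linear, $z\in S(a,x)$ and $x\in S(a,z)$ cannot both hold.
Therefore
\[ \sum_{x\in P}w(x)\,w(P\cap S(a,x))\le \tfrac12 w(P)^2 . \]
Some $x\in P$ thus has $s(x)\le\frac12s(y)+d(y)<(\frac12+\frac1{19})s(y)$,
which proves the claim.

\smallskip
Let $y^*$ minimize $s$ on $Y$. By the claim, $y^*$ is not strongly linear, and
\[ s(y^*)+d(y^*)<\tfrac{20}{19}\cdot\tfrac{21}{38}\,s(b)<s(b). \]
So there is an $x\in S(a,b)$ outside $S(a,y^*)\cup F(y^*)$. If $x=y^*$, we
reach $y^*$ in one step. Otherwise $xy^*$ is visible and
$c(x,y^*)=c(x,a)=\bar\alpha$. Then $c(y^*,x)=\alpha\ne c(y^*,a)$, so
$y^*\in S(a,x)$ is reached in two steps.
\end{proof}

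\begin{proposition}\label{prop:twins}
For every mask, every $R\subseteq V$ with $|R|\ge2$, and all positive weights
on $R$, there are near-twins in $R$.
\end{proposition}
\begin{proof}
Suppose not. Since the sets $S(x,y)$ are non-empty, there is a visible pair,
and Lemma~\ref{lem:find} gives an informative triple. Choose an informative
triple $t_0=(p;u,v)$ and a vertex $q\in R$ that minimize
\[ m=w(Z(t_0)-q). \]
Write $Z=Z(t_0)$. Then $q$ is a heaviest vertex of $Z$, and $m>0$ because
$u,v\in Z$. Say that a vertex has \emph{depth at most $j$} if it is $u$ or $v$
or occurs in a derivation from $u,v$ of length at most $j$.

\smallskip\noindent\emph{Step 1. Vertices of depth at most 12 lie in $Z$, and
vertices $x$ of depth at most 10 satisfy $d(x)<m/19$.}

A derivation of length at most 12 has, together with $p,u,v$, at most 15
vertices. In a tree for this set all its terms lie in $[u,v]$, and
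$[u,v]\subseteq Z$ by Lemma~\ref{lem:triple}.

Let $x$ have depth at most 10, and choose $y\in\{u,v\}-x$. The members of
$S(x,y)$ have depth at most 11. If $q\notin S(x,y)$, then
$S(x,y)\subseteq Z-q$. If $q\in S(x,y)$, then the members of $S(x,q)$ have
depth at most 12, and $S(x,q)\subseteq Z-q$. In both cases $19\,d(x)<m$.

\smallskip
Call an informative triple \emph{inner} if there is one derivation from $u,v$
of length at most 10 that, together with $u$ and $v$, contains its three
vertices. Let $q'$ be a heaviest vertex of $Z-q$. Define weights $\mu$ on $Z$
by $\mu(q)=w(q')$ and $\mu(z)=w(z)$ for $z\neq q$. Then $\mu\le w$, and
$\mu(Z-y)\ge m$ for every vertex $y$.

\smallskip\noindent\emph{Step 2. If $t$ is inner, then $U(t)\subseteq Z$ and
$\mu(Z\sm U(t))<6m/19$.}

The inclusion follows from \eqref{eq:U} and Step~1. By the minimality of $m$
and Step~1, every vertex $y$ satisfies
\[ w(U(t)-y)>w(Z(t)-y)-\tfrac{3m}{19}\ge\tfrac{16m}{19}. \]
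Taking $y=q$ shows that $(Z-q)\sm U(t)$ has weight less than $3m/19$. This
suffices if $q\in U(t)$. If $q\notin U(t)$, take $y=q'$. Then
$U(t)-q'\subseteq Z\sm\{q,q'\}$ gives $m-w(q')>16m/19$, that is,
$\mu(q)<3m/19$.

\smallskip
Apply Lemma~\ref{lem:find} to the pair $uv$. It yields an inner triple $t_1$,
obtained by a derivation of length at most 4. Put $U_1=U(t_1)$. Call
$e\in U_1$ \emph{high} if there are an inner triple $t_e$ and a set $W_e$ of at
most six vertices, containing $e$ and the vertices of $t_e$, such that
$e\notin C(t_e)$ in every tree for a superset of $W_e$. Let $H$ be the set of
high vertices, and fix $t_e$ and $W_e$ for each $e\in H$.

\smallskip\noindent\emph{Step 3. $\mu(H)>12m/19$.}

Let $ab$ be a visible pair in $U_1$. Take $b_1,\dots,b_r$ and the informative
triple $t$ from Lemma~\ref{lem:find}, and put $W=\{a,b,b_1,\dots,b_r\}$. By
\eqref{eq:U}, we may append $a,b,b_1,\dots,b_r$ to the derivation of $t_1$. The
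result has length at most $4+2+4=10$, so $t$ is inner.

Consider a tree for a superset of $W$. If $t=(a;b_{r-1},b_r)$, then
$a\notin C(t)$. If $t=(b_{r-1};a,b_r)$, then $C(t)$ contains $a$ but not
$b_{r-1}$. As $b_{r-1}\in[a,b]$, it follows that $b\notin C(t)$. Hence $a$ is
high in the first case and $b$ is high in the second.

Consequently, all pairs in $U_1\sm H$ are masked. If $U_1=H$, we are done by
Step~2. Otherwise choose $e_0\in U_1\sm H$. It has depth at most 5, and
$U_1\sm H\subseteq\{e_0\}\cup F(e_0)$. By Steps~1 and~2,
\[ \mu(H)\ge\mu(Z-e_0)-\mu(Z\sm U_1)-d(e_0)>m-\tfrac{6m}{19}-\tfrac m{19}. \]

\smallskip\noindent\emph{Step 4. Contradiction.}

Draw $e,f\in H$ independently, with probabilities proportional to $\mu$. By
Steps~2 and~3, each of the events $f\notin U(t_e)$ and $e\notin U(t_f)$ has
probability less than $1/2$. So we can fix $e,f\in H$ with $f\in U(t_e)$ and
$e\in U(t_f)$. Since $\mu(Z)\ge m>12m/19$, Step~2 also gives a vertex
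$z\in U(t_e)\cap U(t_f)$.

The set $W_e\cup W_f\cup\{z\}$ has at most 13 vertices, so there is a tree for
it. By Lemma~\ref{lem:triple}, the cluster $C(t_e)$ of this tree contains $z$
and $f$ but not $e$. Likewise, $C(t_f)$ contains $z$ and $e$ but not $f$. These
two clusters are neither nested nor disjoint, which is impossible.
\end{proof}

\subsection{Folding}

A \emph{state} is a set $R\subseteq V$ with positive integer weights $w$. The
initial state is $R=V$ with all weights equal to 1. To \emph{fold $x$ into $y$}
means to delete $x$ from $R$ and add $w(x)$ to $w(y)$. The \emph{cost} of this
fold is $w(x)\Delta(x,y)$, where
\[ \Delta(x,y)=w(\{z\in R\sm\{x,y\}: c(z,x)\ne c(z,y)\}). \]
Folding changes no color. Hence one mask serves for all states. For near-twins
we have
\begin{equation}\label{eq:Delta}
\Delta(x,y)\le w(S(x,y))+d(x)+d(y)\le20\,(d(x)+d(y)).
\end{equation}

\begin{lemma}\label{lem:unfold}
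Suppose that a sequence of folds of total cost $K$ reduces the initial state to
one vertex. Then some \unp\ 2-structure on $V$, using only colors that occur in
$g$, disagrees with $g$ on at most $K$ pairs.
\end{lemma}
\begin{proof}
For a state $(R,w)$, the \emph{error} of a 2-structure on $R$ is the sum of
$w(a)w(b)$ over the pairs $ab$ on which it disagrees with $g$. In the last
state the error is zero. We undo the folds in reverse order.

Suppose that $x$ was folded into $y$, and that $h'$ is a \unp\ 2-structure on
$R-x$. Extend it to $h$ on $R$ by $c_h(x,y)=c(x,y)$ and $c_h(z,x)=c_{h'}(z,y)$
for $z\in R\sm\{x,y\}$. This replaces the leaf $y$ of a binary tree for $h'$ by
the cluster $\{x,y\}$, so $h$ is \unp\ by Lemma~\ref{lem:fit}.

If $h$ disagrees with $g$ on $zx$, then $h'$ disagrees with $g$ on $zy$, or
$c(z,x)\ne c(z,y)$. After the fold, $y$ carries the weight of both $x$ and $y$.
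So the error of $h$ exceeds that of $h'$ by at most $w(x)\Delta(x,y)$. In the
initial state the error is the number of disagreeing pairs.
\end{proof}

\begin{proposition}\label{prop:fold}
Let $F$ be a mask whose pairs cover $N$ vertices. Then the initial state can be
reduced to one vertex by folds of total cost at most $|F|(20+80\ln N)$. For
$F=\emptyset$ this bound is to be read as $0$.
\end{proposition}
\begin{proof}
Let $V_F$ be the set of the $N$ covered vertices. We will never fold a vertex
outside $V_F$ into a vertex of $V_F$. Thus $w(R\cap V_F)\le N$ at all times.
For $x\in R\cap V_F$ put
\[ \lambda(x)=\frac14+\sum_{j=w(x)+1}^{N}\frac1j , \]
and define the potential
\[ \Phi=\sum_{xy\in F,\ x,y\in R}w(x)w(y)\,(\lambda(x)+\lambda(y))\ \ge 0. \]
Initially $\Phi\le|F|(\frac12+2\ln N)$. It suffices to find, whenever
$|R|\ge2$, a fold whose cost is at most 40 times the decrease of $\Phi$. Let
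$x,y$ be near-twins, as provided by Proposition~\ref{prop:twins}.

\smallskip\noindent\emph{Case (i): one of them, say $y$, is not in $V_F$.}
Then $d(y)=0$, and we fold $x$ into $y$. By \eqref{eq:Delta}, the cost is at
most $20\,w(x)d(x)$. The terms of $\Phi$ that involve $x$ disappear, and no
other term changes. Since $\lambda\ge\frac14$, the decrease is at least
$\frac12w(x)d(x)$.

\smallskip\noindent\emph{Case (ii): $x,y\in V_F$.}
Put $s=w(x)+w(y)\le N$. Fold $x$ into $y$ with probability $w(y)/s$, and $y$
into $x$ otherwise. By \eqref{eq:Delta}, the expected cost is at most
\begin{equation}\label{eq:cost}
40\,\frac{w(x)w(y)}{s}\,(d(x)+d(y)).
\end{equation}

Consider a masked pair $xz$ with $z\in R\sm\{x,y\}$. It survives with
probability $w(x)/s$. If it does, then the weight of $x$ becomes $s$, and
$\lambda(x)$ decreases by
\[ \sum_{j=w(x)+1}^{s}\frac1j\ \ge\ \frac{w(y)}{s}. \]
So the expected decrease of its term is at least $w(x)w(z)\,w(y)/s$. In the
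same way, a masked pair $yz$ contributes at least $w(y)w(z)\,w(x)/s$. If $xy$
is masked, its term disappears. That term is at least
$w(x)w(y)\bigl(w(y)/s+w(x)/s\bigr)$, because $s\le N$.

In total, the expected decrease of $\Phi$ is at least $w(x)w(y)(d(x)+d(y))/s$.
Comparing with \eqref{eq:cost}, we see that one of the two folds has the
required property.
\end{proof}

\begin{corollary}\label{cor:pack}
Let $j$ be the size of an inclusion-maximal family of disjoint conflicts of
order at most 15. If $j=0$, then $g$ is \unp. Otherwise
$j\le\dist(g)\le8400\,j\ln(20j)$.
\end{corollary}
\begin{proof}
By maximality, the union $F$ of the family is a mask. It satisfies
$|F|\le\binom{15}2j=105j$ and $N\le15j$. Apply \eqref{eq:lower},
Lemma~\ref{lem:unfold} and Proposition~\ref{prop:fold}, and note that
$15e^{1/4}<20$.
\end{proof}

\subsection{Random Substructures}

We now return to the axioms (U1) and (U2) themselves, and ask how many random
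vertices are needed to see them fail. In this subsection we assume that
$0<\eps\le\frac12$ and $\dist(g)>\eps n^2$. We put
\begin{equation}\label{eq:M}
\beta=\frac{\eps}{2\log_2(2/\eps)}\le\frac18,\qquad
\ell=\left\lceil\frac{104}{\beta}\ln\frac1\beta\right\rceil,\qquad
M=2\ell+2 .
\end{equation}
Thus $M=O(\eps^{-1}\log^2(2/\eps))$. For a color $\gamma$, let $H_\gamma$ be
the di-graph of all arcs $(a,b)$ with $c(a,b)\ne\gamma$.

\begin{lemma}\label{lem:expander}
There is a set $X\subseteq V$ with $|X|>\max(\eps n,1)$ such that, for every
color $\gamma$ and every non-empty $A\subsetneq X$, the di-graph $H_\gamma$ has
more than $\beta n\min(|A|,|X\sm A|)$ arcs from $A$ to $X\sm A$.
\end{lemma}
\begin{proof}
Suppose not, and start with the single part $V$. As long as some part $X$ has
more than $\max(\eps n,1)$ vertices, choose $A$ and $\gamma$ for which the
inequality fails. Give all of $A\times(X\sm A)$ the color $\gamma$, and replace
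$X$ by $A$ and $X\sm A$. The changed pairs are paid for by charging $\beta n$
to each vertex of a smaller side.

When a vertex is charged for the $j$-th time, the part being split has more
than $\eps n$ and at most $n/2^{j-1}$ vertices. Hence $j\le\log_2(2/\eps)$, and
the total charge is at most $\eps n^2/2$. The final parts contain at most
$\eps n^2/2$ pairs, and we give both arcs of each such pair one fixed label.
The result is \unp\ by Lemma~\ref{lem:fit}, contrary to $\dist(g)>\eps n^2$.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $X$ be as in Lemma~\ref{lem:expander}, let $x,y\in X$ be distinct, and let
$\gamma$ be a color. Draw $z_1,\dots,z_{2\ell}\in V$ independently and
uniformly. With probability at least $1-3\beta^{11}$, there is a directed walk
from $x$ to $y$ in $H_\gamma[X]$ whose inner vertices are among the $z_i$.
\end{lemma}
\begin{proof}
Let $N^+(z)$ be the out-neighborhood of $z$ in $H_\gamma[X]$. Put
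$A_0=\{x\}\cup N^+(x)$, so that $|A_0|>\beta n$. Let
$A_i=A_{i-1}\cup N^+(z_i)$ if $z_i\in A_{i-1}$, and $A_i=A_{i-1}$ otherwise.
Every vertex of $A_i$ is reached from $x$ by a walk of the required kind.

Suppose that $A=A_{i-1}\ne X$. Put $s=\min(|A|,|X\sm A|)$ and
$o(z)=|N^+(z)\sm A|$. We claim that
\begin{equation}\label{eq:grow}
\sum_{z\in A}\min(o(z),s)\ge\beta ns/4 .
\end{equation}
If $s=|X\sm A|$, then $o(z)\le s$ for all $z$, and Lemma~\ref{lem:expander}
gives the claim. Otherwise $s=|A|>\beta n$. Let $B=\{z\in A:o(z)>s\}$. The
claim is clear if $|B|\ge\beta n/2$. If $|B|<\beta n/2$, then $A'=A\sm B$
satisfies $s/2<|A'|<|X|/2$. More than $\beta n|A'|$ arcs of $H_\gamma[X]$ leave
$A'$, and fewer than $\beta n|A'|/2$ of them end in $B$. The others end outside
$A$, which proves \eqref{eq:grow}.

Put $f_i=|X\sm A_i|/|A_i|$. If $A$ gains at least $\delta$ vertices, where
$0\le\delta\le s$, then $f_i\le(1-\frac{\delta}{2s})f_{i-1}$. To see this, use
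the decrease of the numerator if $s=|X\sm A|$, and the increase of the
denominator if $s=|A|$. By \eqref{eq:grow}, the conditional expectation of
$f_i$ is therefore at most $(1-\beta/8)f_{i-1}$. This also holds if $A=X$.
Since $f_0\le1/\beta$, we get
\[ \mathbb E f_\ell\le\beta^{-1}e^{-\beta\ell/8}\le\beta^{12}. \]

If $|X\sm A_\ell|>\beta n/2$, then $f_\ell>\beta/2$. By Markov's inequality
this has probability at most $2\beta^{11}$. Otherwise, at least $\beta n/2$ of
the more than $\beta n$ in-neighbors of $y$ in $H_\gamma[X]$ lie in $A_\ell$.
The last $\ell$ draws miss them all with probability at most
$e^{-\beta\ell/2}\le\beta^{11}$. If one of them is drawn, then
$y\in A_{2\ell}$.
\end{proof}

\begin{proposition}\label{prop:sample}
With probability at least $1-\eps$, the set $Q$ formed by $M$ independent
uniform draws from $V$ contains a violating set.
\end{proposition}
\begin{proof}
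Let $X$ be as in Lemma~\ref{lem:expander}. We have $|X|>\eps n$ and
$|X|-1\ge|X|/2$. Considering the two halves of the sample separately, we find
that $|Q\cap X|<2$ has probability at most $2e^{-\eps\ell/2}\le\beta^3$.

For each ordered pair of positions in the sample, condition on the vertices
$x,y$ drawn there. If they are distinct and lie in $X$, apply
Lemma~\ref{lem:walk} to the other $2\ell$ draws, with $\gamma=c(x,y)$. Since
$\beta\le1/8$, we have $M\le\beta^{-4}$. So the total failure probability is at
most $\beta^3+3M^2\beta^{11}\le4\beta^3<\eps$.

Suppose that no failure occurs and that $g[Q\cap X]$ is \unp. By
Lemma~\ref{lem:fit}, $Q\cap X$ splits into non-empty sets $A,B$ such that all
of $A\times B$ has one color $\gamma$. For $x\in A$ and $y\in B$ we have
$c(x,y)=\gamma$, but $H_\gamma[Q\cap X]$ has no walk from $x$ to $y$. This is a
contradiction. Hence $g[Q\cap X]$ is not \unp, and Theorem~\ref{thm:old} gives
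a violating set.
\end{proof}

\begin{corollary}\label{cor:count}
There are at least $n^2/(12M^2)$ violating sets of which no two share a pair.
Moreover, there are at least $\frac14(n/M)^3$ violating sets of size three or
at least $\frac14(n/M)^4$ of size four. In particular, if $g$ is a graph, it
has $\Omega(\eps^4n^4/\log^8(2/\eps))$ induced copies of $P_4$.
\end{corollary}
\begin{proof}
A fixed set of $i$ vertices lies in $Q$ with probability at most $(M/n)^i$,
whereas $Q$ contains a violating set with probability at least $\frac12$. The
second statement follows by a union bound, and it implies the third. For the
first, take a maximal family of $j$ violating sets without a shared pair. Every
violating set contains one of the at most $6j$ pairs covered by the family.
Hence $6j(M/n)^2\ge\frac12$.
\end{proof}

\subsection{Lower Bounds and the Main Result}

For $1\le q\le r$, let $G_{q,r}$ be the graph with independent vertex classes
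$V_1,\dots,V_5$ of sizes $r,q,r,q,r$, in which two vertices are adjacent
exactly if they lie in consecutive classes.

\begin{lemma}\label{lem:example}
We have $\dist(G_{q,r})\ge\nu_5(G_{q,r})\ge qr$ and $\nu_4(G_{q,r})\le q^2$.
Every violating set meets both $V_2$ and $V_4$.
\end{lemma}
\begin{proof}
An induced $P_4$ is prime, so it has at most one vertex in each class. It
therefore uses four consecutive classes, including $V_2$ and $V_4$. A conflict
of order at most four lies on an induced $P_4$. It must contain the pair of
this path between $V_2$ and $V_4$, because adding that edge turns the path into
a cograph. There are only $q^2$ such pairs.

Write $a_j,u_i,b_j,v_i,c_j$ for the vertices of $V_1,\dots,V_5$, where
$0\le i<q$ and $j\in\mathbb Z_r$. Let $E_{ij}$ consist of the four edges along
$a_j,u_i,b_{i+j},v_i,c_j$ and the four non-edges along
$v_i,a_j,b_{i+j},c_j,u_i$. Every split of these five vertices is crossed by
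both an edge and a non-edge of $E_{ij}$, so $E_{ij}$ is a conflict. Each of its
eight pairs determines $(i,j)$. Hence these $qr$ conflicts are disjoint.
\end{proof}

We can now state the robust form of Theorem~\ref{thm:old}.

\begin{theorem}[Robust characterization]\label{thm:main}
Let $g=(V,\Upsilon,\vp)$ be a 2-structure with $n$ vertices and any number of
labels, and put $\nu=\nu_{15}(g)$.
\begin{enumerate}
\item The map $\vp$ is a symbolic ultrametric, or equivalently $g$ is \unp, if
and only if $\nu=0$. In all other cases
\[ \nu\le\dist(g)\le8400\,\nu\ln(20\nu). \]
\item If $\dist(g)>\eps n^2$ with $0<\eps\le\frac12$, then (U1) or (U2) fails
on $O(\eps^{-1}\log^2(2/\eps))$ uniformly random vertices with probability at
least $1-\eps$. Moreover, $g$ has $\Omega(\eps^2n^2/\log^4(2/\eps))$ violating
sets of which no two share a pair.
\item Even for graphs, $\dist(g)$ is not bounded by any function of $\nu_4(g)$,
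and both bounds in (2) are optimal up to their logarithmic factors.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (1) follows from Theorem~\ref{thm:old}, inequality \eqref{eq:lower} and
Corollary~\ref{cor:pack}. Item (2) combines Proposition~\ref{prop:sample} and
Corollary~\ref{cor:count}.

For (3) we use Lemma~\ref{lem:example}. The graph $G_{1,r}$ has $\nu_4\le1$ and
distance at least $r$. In general, $G_{q,r}$ has $n\le5r$ vertices, so its
distance exceeds $\eps n^2$ for $\eps=q/(6n)$. A sample of $k$ vertices meets
$V_2$ with probability at most $6\eps k$. Thus $\Omega(1/\eps)$ vertices are
needed to find a violating set. Finally, a family of violating sets without a
shared pair has at most $q^2=36\eps^2n^2$ members.
\end{proof}

\section{Algorithms and Complexity Results}\label{sec:alg}

The \unp\ 2-structure editing problem of \cite{HSW} asks for a \unp\
2-structure that differs from $g$ in the fewest arc labels. Consider the
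following procedure.
\begin{enumerate}
\item Start with $F=\emptyset$. Go once through all sets $W$ of at most 15
vertices. If the pairs in $W$ that are not yet in $F$ form a conflict, record
this conflict and add its pairs to $F$.
\item Start from the initial state. While $|R|\ge2$, find near-twins and
perform a fold as in the proof of Proposition~\ref{prop:fold}.
\item Undo the folds as in the proof of Lemma~\ref{lem:unfold}, and return the
resulting 2-structure $h$.
\end{enumerate}

\begin{theorem}\label{thm:alg}
This procedure is deterministic and runs in polynomial time. It returns a \unp\
2-structure $h$ and $j$ disjoint conflicts. If $j=0$, then $h=g$. Otherwise,
$h$ and $g$ disagree on at most $8400\,j\ln(20j)$ pairs.

Consequently, \unp\ 2-structure editing, symmetric symbolic ultrametric
editing, di-cograph editing and cograph editing can be approximated in
polynomial time within a factor $O(\log(2\,\OPT))$, and hence within
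$O(\log n)$.
\end{theorem}
\begin{proof}
Each test in Step~1 examines a bounded number of binary trees, so this step
takes $O(n^{15})$ operations. Once $W$ has been treated, its pairs outside $F$
do not form a conflict, and this stays true as $F$ grows. The recorded
conflicts therefore form a maximal disjoint family.

Step~2 has $n-1$ rounds. In each round, near-twins are found by exhaustive
search with $O(n^3)$ operations. In Case~(ii) we evaluate the cost and the
rational potential $\Phi$ for both folds, and take one that satisfies the
required inequality. Step~3 takes $O(n^2)$ operations. The bound on the number
of disagreeing pairs is the one proved in Corollary~\ref{cor:pack}.

Every feasible solution of any of the four problems changes a pair in each
recorded conflict, so $j\le\OPT$. Each pair carries two arcs, so counting arcs
instead of pairs loses a factor of at most two. Finally, $h$ uses only colors
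of $g$. It is thus symmetric, a di-graph or a graph whenever $g$ is.
\end{proof}

Proposition~\ref{prop:sample} also gives a one-sided tester. It draws $M$
vertices and applies the quadratic-time recognition algorithm of \cite{HSW} to
the substructure they induce. The tester accepts every \unp\ 2-structure, and
rejects with probability at least $1-\eps$ if $\dist(g)>\eps n^2$. It reads
$O(\eps^{-2}\log^4(2/\eps))$ labels, independently of $n$ and $|\Upsilon|$.

\section{Concluding Remarks}

The local description of tree-representable relations remains informative in
the presence of errors. Any system of estimated relations either can be
corrected by few changes, or contains many disjoint small conflicts that
certify the contrary. This requires a larger list of obstructions than the
exact theory does. Three and four genes decide whether a tree exists, but
conflicts on at least five genes are needed to bound the distance to one.

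We have not shown that the logarithm in Theorem~\ref{thm:main}(1) is necessary.
It enters only through the potential in Proposition~\ref{prop:fold}. An
algorithmic proof of $\dist(g)=O(\nu_k(g))$ for some fixed $k$ would give a
constant-factor approximation. The least order for which
Theorem~\ref{thm:main}(1) holds, with some constant, lies between 5 and 15.
Determining it would also matter in practice, since neither our constants nor
the exhaustive search for conflicts are suited to real data. Finally, folding
changes labels in both directions. The deletion and completion problems of
\cite{HSW} are therefore not covered, and it remains open whether they admit
similar bounds.

\end{document}
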